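# Computing the Leading Coefficient of Worst-case Resource Usage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over-approximate and under-approximate resource analyses both produce bounds with explicit coefficients, but neither guarantees that the two bounds meet. This paper determines how closely they can be made to meet for counter programs, that is, vector addition systems with states. We prove that whenever the worst-case cost or high-water mark of such a program is polynomially bounded, it equals $(c+o(1))n^k$. The degree $k$ is computable, and the coefficient $c$ is computable to any precision. Hence upper and lower bounds within a factor $1+\varepsilon$ of each other can be found without annotations. This cannot be improved to exact bounds: whether $c=1$ is undecidable already in degree two. The coefficient can also be transcendental.

## 1 Introduction

A resource bound is most useful when it is known to be tight. Potential-based analyses infer polynomial upper bounds with explicit coefficients [2, 3]. Jin and Wang [1] developed the complementary tool, a program logic for lower bounds on worst-case usage, and used it to verify tight bounds such as $n(n-1)/2$ for insertion sort. Their user must supply the bound and a subvariant for every loop. This leaves the central question open: *can matching upper and lower bounds be found automatically?*

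For Turing-complete languages they cannot. The standard decidable setting is that of *counter programs*, or vector addition systems with states (VASS), which serve as a back end for bound analysis [4]. There, polynomial worst-case usage is known to be $\Theta(n^k)$ for a computable integer $k$ [7, 8], and the hidden constant has been determined in the linear case [5]. For $k\ge2$, to our knowledge, it was not known whether usage divided by $n^k$ even converges.

In this paper, we show that it always converges and that the limit can be computed. The key is a *rescaling theorem*: a costly execution on one large input can be converted into an equally efficient execution on any other large input, up to a factor $1+\varepsilon$. One sufficiently large instance therefore determines the asymptotics.

The main challenge is that a worst-case execution need not be regular. Running it twice only doubles its cost, whereas doubling the input should multiply the cost by $2^k$. We must stretch the execution at every level of loop nesting at once, and keep the resulting errors from accumulating over polynomially many iterations.

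A second challenge is to find where automation stops. The limit is the value of a control problem, and we show that this problem can encode a Turing machine.

We make three contributions.

- We prove that polynomial worst-case usage of a counter program always has a leading coefficient. This covers cost, running time and high-water marks, and permits counters that start at zero.
- We give an algorithm that outputs upper and lower bounds whose ratio is as close to $1$ as desired.
- We prove that exact comparison of the coefficient is undecidable, and exhibit a small program whose coefficient is $1-\ln 2$.

## 2 Overview

### 2.1 Prior Work: Quantitative Under-approximate Logic

In the logic of [1], the backward triple $\vDash_{\mathsf B}[P]\,C\,[0]$ holds if, from each state $\sigma$, some terminating execution of $C$ costs at least $P(\sigma)$. The triple $\vDash^\Diamond_{\mathsf B}[P]\,C\,[+\infty]$ makes the same claim about the high-water mark. The logic is sound and complete, so valid triples have derivations. Completeness does not help in finding the best $P$.

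### 2.2 Prior Work: Asymptotic Analysis of VASS

Zuleger [7] computes the degree by arranging the transitions in *layers*. Layer $\ell$ consists of the transitions that can occur more than $O(n^\ell)$ times, and its strongly connected components act as loops at nesting depth $\ell$. Linear programming determines each layer from the previous ones. Both directions of the argument lose constant factors.

### 2.3 This Work: Rescaling Executions

Consider the counter abstraction of insertion sort, started with $f=n$ and $i=j=0$:

```
( f--; (i--; j++; tick 1)*; (j--; i++)*; i++ )*
```

The sum $i+j$ is *slow*: it changes by one per outer iteration. Its division between $i$ and $j$ is *fast*: it can change by order $n$ in one iteration.

To pass from input $n$ to input $m$, we group outer iterations into blocks of a large constant length $K$. We rescale their inner loops recursively and use each block $m/n$ times on average. Slow quantities then follow the original trajectory. Fast quantities do not, because a repeated or omitted block leaves them in the wrong place.

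We therefore *steer* the fast quantities back before each block. Steering uses a small reserve of tokens, and the number of iterations it needs does not depend on $K$. Its overhead is thus negligible for large $K$. Each steering step also erases the earlier errors in the fast quantities.

## 3 Technical Details

### 3.1 Syntax and Semantics

Counter programs are given by
$$C ::= \mathsf{skip}\mid x\mathrel{+}=c\mid \mathsf{tick}\ c\mid C;C\mid C+C\mid C^*\qquad(c\in\mathbb Z).$$
Counters range over $\mathbb N$, and an update blocks if its result is negative. The command $\mathsf{tick}\ c$ updates a distinguished counter $r$, so a negative tick releases resource acquired earlier.

We identify a program with its control-flow graph. This is a VASS with states $Q$, an initial state, final states, and transitions $t\in T$ with effects $\delta(t)\in\mathbb Z^d$. A *run* is a path together with a starting valuation that keeps all counters non-negative. The *flow* of a path is its vector of transition counts, and $\delta$ extends linearly to $\mathbb R^T$. A *circulation* is a real vector, possibly signed, whose inflow equals its outflow at each state.

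**Definition 1.** Fix $u\in\mathbb Q_{\ge0}^d$ and $v\in\mathbb N^d$. The *worst-case usage* $F(n)$ is the supremum of the final value of $r$ over all runs from the initial state, with valuation $\lfloor nu\rfloor+v$, to a final state. We put $\sup\emptyset=0$.

The function $F$ is non-decreasing. For running time, tick on every transition. For the high-water mark, take two copies of the control-flow graph, allow a jump from the first to the second at any point, and measure a fresh counter that mirrors $r$ only in the first copy. To include non-terminating executions, make all states final.

**Theorem 1 (Leading coefficient).** *It is decidable whether $F$ is polynomially bounded. If it is, then $F(n)=(c+o(1))n^k$ for a computable $k\in\mathbb N$ and a real $c$, which is positive unless $F=0$. Given a rational $\varepsilon>0$, one can compute a rational $\tilde c$ and an integer $N$ such that*
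$$(1-\varepsilon)\,\tilde c\,n^k\le F(n)\le(1+\varepsilon)\,\tilde c\,n^k\qquad\text{for all integers }n\ge N.$$

In the terms of §2.1, take $P=\lfloor(1-\varepsilon)\tilde c n^k\rfloor$ on the inputs with $n\ge N$, and $P=-\infty$ elsewhere. This gives a valid triple for cost, or for the high-water mark, and it is optimal up to a factor $1+O(\varepsilon)$.

We derive Theorem 1 in §4 from the following.

**Theorem 2 (Rescaling).** *If $F$ is polynomially bounded, with degree $k$, then for every rational $\varepsilon>0$ one can compute $N$ such that*
$$F(n)/n^k\le(1+\varepsilon)\,F(m)/m^k\qquad\text{for all integers }n,m\ge N.$$

*Proof.* By applying Lemma 4 to each component of a worst-case run. See Appendix A.4. ∎

Throughout, constants hidden by $O(\cdot)$ are computable, and do not depend on $n$, $m$ or the accuracy parameters. "Large" means above a computable threshold, which may depend on those parameters.

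### 3.2 Layers

This subsection adapts the construction of [7, 8]. We reprove its properties because we need effective constants and arbitrary initial exponents.

Fix a strongly connected VASS and *initial exponents* $a_x\in\{1,2,\dots,\infty\}$. We define decreasing sets $T_s$ of transitions, decreasing sets $X_s$ of counters, and integer circulations $\mu_s\ge0$ with support $T_s$. Write
$$e_t=\min\{s:t\notin T_s\},\qquad k_x=\min\{s:x\notin X_s\},\qquad \min\emptyset=\infty .$$

A *node of layer $\ell$* is a strongly connected component of $(Q,T_\ell)$ that contains a transition. Every transition of $T_\ell$ lies in such a node, since $T_\ell$ supports a non-negative circulation. Nodes form a tree under inclusion. We write $\mu|S$ for the restriction of $\mu$ to the transitions of $S$.

Let $T_0=T$, let $X_0$ contain all counters, and let $\mu_0$ be any positive integer circulation. For $s\ge1$, consider the cone of circulations $\mu\ge0$ supported in $T_{s-1}$ such that:

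- **(a)** $\delta_x(\mu|S)=0$ for $x\notin X_{s-1}$ and every node $S$ of a layer $\ell\le s-k_x$;
- **(b)** $\delta_x(\mu)\ge0$ for $x\in X_{s-1}$ with $a_x\le s$.

Choose an integer point $\mu_s$ in its relative interior, and put
$$T_s=\operatorname{supp}\mu_s,\qquad X_s=\{x\in X_{s-1}: a_x>s\ \text{ or }\ \delta_x(\mu_s)>0\}.$$
By construction $k_x\ge a_x$, and
$$\delta_x(\mu_s|S)=0\quad\text{whenever $S$ has layer $\ell$ and }\ell+k_x\le s.\tag{Z}$$

Suppose that, beyond all finite $a_x$, the sets stay unchanged for more stages than the largest finite $k_x$ found so far. Then (a) acquires no new equations and the cone never changes again. So all exponents, including the infinite ones, are computable.

**Lemma 1 (Upper bounds).** *In a run starting with $x=O(n^{a_x})$ for all finite $a_x$, each transition with finite $e_t$ occurs $O(n^{e_t})$ times, and each counter with finite $k_x$ stays $O(n^{k_x})$.*

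**Lemma 2 (Pumping).** *For each integer $M\ge1$ there is a computable $\kappa>0$ with the following property. For large $m$, from any state and any valuation at least $(m^{\min(a_x,M)})_x$, some cycle leads to a valuation at least $(\kappa m^{\min(k_x,M)})_x$.*

Both proofs are in Appendix A.1.

### 3.3 Profiles and Rescaling

In this subsection we discard the counters with $k_x=\infty$. Choose an integer $L\ge1$ that is at least $\sum_xk_x$ and at least every finite $e_t$. Replace $e_t$ by $\min(e_t,L)$ and discard the layers $\ell\ge L$. After repeated configurations are cut out, a run as in Lemma 1 has length $O(n^L)$. It then uses *every* transition $O(n^{e_t})$ times.

Extend $\delta$ to $\Delta$ by one coordinate per state $q$, recording inflow minus outflow, and put $k_q=0$. Property (Z) holds for these coordinates too. To *normalize* an effect at scale $n$ is to divide coordinate $x$ by $n^{k_x}$. We use maximum norms.

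**Definition 2.** Let $S$ be a node of layer $\ell$. Its *forms* are:

- the counts $\mu\mapsto\mu_t$ for $t$ in $S$, of *weight* $e_t-\ell$;
- the effects $\mu\mapsto\Delta_x(\mu|S')$, of weight $k_x+i$, where $S'$ is $S$ or a descendant, of layer $\ell+i$.

The *profile* $\mathrm{prof}_n(\mu)$ lists the values $\varphi(\mu)/n^{\mathrm{weight}(\varphi)}$ over all forms $\varphi$. The *inner profile* omits the forms with $S'=S$ and lowers all other weights by one.

Call $t$ an *own* transition of $S$ if it lies in $S$ and $e_t=\ell+1$. The inner profile consists of the counts of own transitions and the profiles in the children of $S$.

A path in $S$ is *$C$-regular at scale $n$* if each $t$ occurs at most $Cn^{e_t-\ell}$ times and every subpath has normalized counter effect at most $C$ in norm. Such a path visits a descendant of layer $\ell+i$ only $O(n^i)$ times, so its profile is $O(1)$. Let $\mathrm{low}_n(\pi)$ be the coordinatewise minimum of the normalized counter effects of the prefixes of $\pi$.

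**Lemma 3 (Steering).** *For a node $S$, $R\ge1$ and $0<\eta<1$, there is a computable $\Lambda\ge1$ such that the following holds at every large scale $m$. Let $z$ be a circulation on $S$ with inner profile at most $R$ in norm, and let $w$ be its normalized effect. At every state of $S$ there is a cycle in $S$ such that:*

- *its inner profile is at most $\Lambda$ in norm;*
- *its normalized effect is within $\eta$ of $w$;*
- *its normalized prefix effects on the counters stay within $\eta$ of the segment $[0,w]$.*

*Proof.* By spreading $z$ over nested tours of $S$. See Appendix A.2. ∎

**Lemma 4 (Rescaling paths).** *Fix $S$, $C$ and $\varepsilon>0$, and let $n,m$ be large. For every path $\pi$ in $S$ that is $C$-regular at scale $n$, there is a path $\pi'$ in $S$ with the same endpoints such that*
$$\|\mathrm{prof}_m(\pi')-\mathrm{prof}_n(\pi)\|\le\varepsilon,\qquad \mathrm{low}_m(\pi')\ge\mathrm{low}_n(\pi)-\varepsilon .$$

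*Proof.* By induction on the tree of nodes. See Appendix A.3. ∎

### 3.4 The Limit of Automation

**Theorem 3.** *Given a counter program with $F(n)\le n^2$, it is undecidable whether $F(n)/n^2\to1$. No sound proof system with a recursively enumerable set of theorems proves all true statements of the form $F(n)\ge n^2-o(n^2)$.*

*Proof.* By reduction from the immortality problem for Turing machines. See Appendix A.5. ∎

## 4 The Algorithm

Given a program and $\varepsilon$, the algorithm has three steps.

1. Build the Karp–Miller graph and compute the layers along each of its chains of components (Appendix A.4). This decides polynomial boundedness and yields $k$.
2. Compute the threshold $N$ of Theorem 2.
3. Compute the single value $F(N)$, using a Karp–Miller tree for that input, and return $\tilde c=F(N)/N^k$.

*Proof of Theorem 1.* Theorem 2 gives $\limsup F(n)/n^k\le(1+\varepsilon)\liminf F(n)/n^k$ for every $\varepsilon$. So the limit exists, and it is positive when $F\ne0$ because $F=\Theta(n^k)$. Applying Theorem 2 to the pairs $(n,N)$ and $(N,n)$ gives the two bounds. ∎

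We make no claim of efficiency and have not implemented the algorithm.

## 5 Case Studies

### 5.1 Insertion Sort

In the program of §2.3, outer iteration $p$ starts with $i+j=p-1$. It can tick at most $p-1$ times, and this number is attained. Hence $F(n)=n(n-1)/2$, the bound verified with annotations in [1]. Theorem 1 yields $k=2$ and arbitrarily good approximations of $c=1/2$ without annotations.

### 5.2 Producer-consumer System

The next program runs for at most $n$ rounds. In round $j$, either a producer adds up to $j$ items to a buffer of capacity $2n$, or a consumer removes up to $n$ items. Each removal costs one unit. Initially `f = w = n`, `free = 2n`, and all other counters are zero.

```
( f--; y++;
  (   ( (y--; y'++; free--; buf++)*;         (y'--; y++)* )
    + ( (w--; w'++; buf--; free++; tick 1)*; (w'--; w++)* ) ) )*
```

Put $\theta_j=n/(n+j)$, and let $b_j$ be the change of `buf` in round $j$. With either choice,
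$$(\text{cost of round }j)+\theta_jb_j\le \frac{nj}{n+j},$$
and equality holds if the round moves the maximum number of items. Since $\theta_j$ is monotone and the buffer is bounded, summation by parts gives $\sum_j\theta_jb_j=O(n)$.

Equality is attained in every round by producing when `buf` $<n$ and consuming otherwise. Therefore
$$F(n)=\sum_{j=1}^n\frac{nj}{n+j}+O(n)=(1-\ln2)\,n^2+O(n).$$
The coefficient is transcendental. No polynomial with rational coefficients is an asymptotically exact upper or lower bound for this program.

## 6 Related Work

*Under-approximate resource analysis.* Jin and Wang [1] extend incorrectness logic [10] to quantitative bounds. Frohn et al. [11] infer lower runtime bounds for integer programs by loop acceleration. Both handle richer languages than ours, without a guarantee that a tight bound will be found. Our results do not cover zero tests, recursion or array contents.

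*Asymptotics of VASS.* Brázdil et al. [5] characterize linear termination time, including its constant. Leroux [6] decides polynomiality. Zuleger [7] computes the degree for strongly connected systems, and Ajdarów and Kučera [8] treat general systems and games. Ajdarów [9] recently studied polynomiality for probabilistic VASS. The layers and the nested tours used here come from this line of work, which builds on Kosaraju and Sullivan [12]. Our contribution is the rescaling argument and its consequences.

*Averaging and undecidability.* Steering fast variables between long blocks is an idea from averaging in singularly perturbed control [13]. Here the fast directions must be extracted from the program, at several nested scales. Theorem 3 uses Hooper's theorem [16] and the piecewise-affine encoding of Turing machines in [17, 18].

## References

1. Z. Jin, D. Wang. A program logic for under-approximating worst-case resource usage. arXiv, 2025.
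2. Q. Carbonneaux, J. Hoffmann, Z. Shao. Compositional certified resource bounds. PLDI 2015.
3. J. Hoffmann, K. Aehlig, M. Hofmann. Multivariate amortized resource analysis. TOPLAS, 2012.
4. M. Sinn, F. Zuleger, H. Veith. A simple and scalable static analysis for bound analysis and amortized complexity analysis. CAV 2014.
5. T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný, D. Velan, F. Zuleger. Efficient algorithms for asymptotic bounds on termination time in VASS. LICS 2018.
6. J. Leroux. Polynomial vector addition systems with states. ICALP 2018.
7. F. Zuleger. The polynomial complexity of vector addition systems with states. FoSSaCS 2020.
8. M. Ajdarów, A. Kučera. Deciding polynomial termination complexity for VASS programs. CONCUR 2021.
9. M. Ajdarów. Polynomial VASS MDPs. arXiv:2611.04082, 2026.
10. P. O'Hearn. Incorrectness logic. POPL 2020.
11. F. Frohn, M. Naaf, M. Brockschmidt, J. Giesl. Inferring lower runtime bounds for integer programs. TOPLAS, 2020.
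12. S. R. Kosaraju, G. Sullivan. Detecting cycles in dynamic graphs in polynomial time. STOC 1988.
13. V. Gaitsgory. Suboptimization of singularly perturbed control systems. SIAM J. Control Optim., 1992.
14. A. J. Hoffman. On approximate solutions of systems of linear inequalities. J. Res. Nat. Bur. Standards, 1952.
15. R. Karp, R. Miller. Parallel program schemata. JCSS, 1969.
16. P. Hooper. The undecidability of the Turing machine immortality problem. J. Symbolic Logic, 1966.
17. V. Blondel, O. Bournez, P. Koiran, C. Papadimitriou, J. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. TCS, 2001.
18. J. Kari. The tiling problem revisited. MCU 2007.

## A Proofs

### A.1 Layers

We use Hoffman's bound [14]: a vector that violates the defining constraints of a fixed rational polyhedral cone by at most $\sigma$ lies within $O(\sigma)$ of that cone.

*Proof of Lemma 1.* We treat the exponents equal to $s$ by induction on $s\ge1$. Let $\nu$ be the flow of the run. It uses transitions outside $T_{s-1}$ only $O(n^{s-1})$ times, and violates flow conservation by at most one.

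For $x$ and $S$ as in (a), the run visits $S$ only $O(n^\ell)$ times, and each visit changes $x$ by $O(n^{k_x})$. So $\delta_x(\nu|S)=O(n^s)$. For $x$ as in (b), non-negativity gives $\delta_x(\nu)\ge-O(n^{a_x})\ge-O(n^s)$.

Thus $\nu$ is within $O(n^s)$ of the cone of stage $s$. Since $\mu_s$ is relatively interior, the count $\mu_t$ vanishes on that cone if $e_t=s$, and $\delta_x(\mu)$ vanishes on it if $k_x=s$. These quantities are therefore $O(n^s)$ for $\nu$. The same holds for every prefix of the run. ∎

**Lemma 5 (Nested tours).** *Let $S$ be a node of layer $\ell$, and let $H,B\ge1$ be integers. Consider $S$ and its descendants down to a fixed layer. Assign to each such node $S'$, of layer $\ell+i$, some simple cycles of $S'$, each with multiplicity at most $HB^i$.*

*Let $\mathrm{own}(S')$ be $HB^i\mu_{\ell+i}|S'$ plus the assigned cycles. Let $\mathrm{sub}(S')$ be the sum of $\mathrm{own}$ over $S'$ and its descendants. At every state of $S$ there is a cycle with flow $\mathrm{sub}(S)$ whose prefix effects deviate from the segment $[0,\delta(\mathrm{sub}(S))]$, in coordinate $x$, by*
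$$O\Big(1+\sum_{S'\ne S}\frac{|\delta_x(\mathrm{sub}(S'))|}{HB^{\,i-1}}\Big),$$
*where $\ell+i$ is the layer of $S'$.*

*Proof.* A *round* of $S'$ follows an Euler tour of $\mu_{\ell+i}|S'$ and, on first reaching each child, performs $B$ rounds of that child. Perform $H$ rounds of $S$, so that $S'$ has $HB^i$ rounds in total. Spread the copies of each assigned cycle evenly over these rounds, with at most one copy per round.

At any moment, let $\tau_{S'}$ be the fraction of the rounds of $S'$ that are complete. Up to $O(1)$, the current effect is
$$\sum_{S'}\tau_{S'}\delta(\mathrm{own}(S'))=\tau_S\,\delta(\mathrm{sub}(S))+\sum_{S'\ne S}(\tau_{S'}-\tau_{\mathrm{parent}(S')})\,\delta(\mathrm{sub}(S')).$$
Each difference on the right is at most $1/(HB^{i-1})$ in absolute value. ∎

*Proof of Lemma 2.* By induction on $s=0,\dots,M-1$, we reach a valuation at least a positive constant times $m^{h_s(x)}$, where
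$$h_s(x)=\max\big(\min(a_x,M),\ \min(k_x,s+1)\big).$$
The case $s=0$ is the hypothesis. For $s\ge1$, apply Lemma 5 to the root, down to layer $s$, with no assigned cycles and $H=B=\lfloor\eta m\rfloor$.

By (Z), the deviation is $O(B^{\min(k_x,s)})$. The total effect $\sum_{i\le s}B^{i+1}\delta_x(\mu_i)$ falls into three cases:

- If $a_x>s$, it is $O(B^{s+1})$.
- If $k_x\le s$, it is $O(B^{k_x})$ by (Z).
- Otherwise $\delta_x(\mu_s)\ge1$, so it is at least $B^{s+1}/2$.

For a small enough constant $\eta$, the cycle never uses more than half of any counter. In the third case it raises the exponent to $s+1$. ∎

### A.2 Steering

*Proof of Lemma 3.* Let $S$ have layer $\ell$. By (Z), whenever $0\le\gamma_i\le\gamma m^i$,
$$\sum_i\gamma_i\,\mu_{\ell+i}|S\quad\text{has inner profile $O(\gamma)$ and effect $O(\gamma m^{k_x-1})$ on each counter $x$.}\tag{1}$$

Put $z^+=z+\sum_iRm^i\mu_{\ell+i}|S$. A transition with $e_t=\ell+i+1$ has $|z_t|\le Rm^i$ and lies in the support of $\mu_{\ell+i}$. So $z^+$ is a non-negative circulation, and its inner profile is $O(R)$.

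Decompose $z^+$ into simple cycles and round their multiplicities down, changing the flow by $O(1)$. Assign each cycle to the deepest node containing it. A cycle assigned to layer $\ell+i$ contains an own transition of its node, so its multiplicity is $O(Rm^i)$.

Take $B=\lfloor\eta m\rfloor$. Choose $H$, independently of $m$, so that $HB^i$ exceeds these multiplicities and $Rm^i/\eta$ for all $i\le L$. Apply Lemma 5.

For a descendant $S'$ of layer $\ell+i$, the flow $\mathrm{sub}(S')$ has two parts.

- The Euler tours have effect $O(HB^{i+k_x-1})$, by (Z).
- The assigned cycles sum to $z^+|S'$ up to $O(Rm^{i-1})$, the contribution of cycles assigned to ancestors. Their effect is thus $O(Rm^{i+k_x-1})$.

Dividing by $HB^{i-1}$ bounds the deviation by $O(\eta m^{k_x})$.

By (1), the whole cycle has inner profile $O(H+R)$ and normalized effect $w+O((H+R)/m)$. Take $m$ large, and replace $\eta$ by a small constant multiple of itself. ∎

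### A.3 Rescaling Paths

**Coordinates.** Fix a node $S$, and give the forms of the inner profile their lowered weights. Let $W_j$ be the common kernel of those of weight less than $j$. Then $W_0$ is the whole space of flows on $S$, and $W_j=0$ for large $j$.

Choose a rational basis whose vectors $b$ have degrees $j(b)$, such that the vectors of degree at least $j$ span $W_j$. The *coordinates of $\mu$ at scale $n$* are the numbers $\xi_b$ with $\mu=\sum_b\xi_b\,n^{j(b)}b$.

A form of weight $j$ vanishes on basis vectors of higher degree. So the inner profile equals $P(1/n)\xi$ for a matrix polynomial $P$. The matrix $P(0)$ is injective, because every nonzero combination of degree-$j$ basis vectors is detected by a form of weight $j$. Hence coordinates and inner profiles have equivalent norms, uniformly for large $n$.

Each $\Delta_x$ is a combination of own counts and child effects, all of lowered weight at most $k_x$. So the normalized effect is $G(1/n)\xi$ for a matrix polynomial $G(s)=G_0+G_1s+\cdots$, whose rows for states are constant. Consequently
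$$\mathrm{prof}_n(\mu)=\big(P(1/n)\,\xi/n,\ G(1/n)\,\xi\big).\tag{2}$$
If $\xi=O(n)$, then also
$$G(1/n)\,\xi=G_0\xi+G_1(\xi/n)+O(1/n).\tag{3}$$
Equation (3) separates the two speeds: modulo the range of $G_0$, the effect is determined by the slow vector $\xi/n$.

*Proof of Lemma 4.* Assume the lemma for the children of $S$, and let $S$ have layer $\ell$. We achieve error $O(\eta)$ for any small $\eta>0$. Parameters are chosen in this order:

1. a constant $R$, depending only on $S$ and $C$, specified below;
2. $\Lambda$ from Lemma 3;
3. an integer $K\ge\Lambda/\eta$;
4. the threshold for $n$ and $m$.

**Blocks.** Cut $\pi$ into *units*. A unit is either one own transition or a path in a child that uses each $t$ at most $n^{e_t-\ell-1}$ times. Greedy cutting gives $O(n)$ units, since each extra cut can be charged to a transition that reaches its quota. Units in children are regular there, so every unit has coordinates $O(1)$.

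Rescale the units in children with accuracy $\eta/K$, and keep own transitions unchanged. The new coordinates at scale $m$ differ from the old ones at scale $n$ by $O(\eta/K)$. The same holds for normalized effects and for $\mathrm{low}$.

Group the units into consecutive blocks $\beta_1,\dots,\beta_J$ of at most $K$ units, with $J=O(n/K)$. Block $\beta_j$ has coordinates $\xi_j=O(K)$. Its rescaled version $\beta_j'$ has the same endpoints, and its coordinates, normalized effect and $\mathrm{low}$ agree with those of $\beta_j$ up to $O(\eta)$.

For $1\le j\le J+1$, put $y_j=\sum_{i<j}\xi_i/n$, and let $p_j$ be the normalized effect of $\beta_1\cdots\beta_{j-1}$. Both are $O(1)$. By (3),
$$p_j-G_1y_j\ \text{ is within $O(1/n)$ of the range of }G_0.\tag{4}$$

**Sampling.** Let $\lambda=m/n$. Choose independent random integers $\nu_j\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$ with mean $\lambda$. Their variances are at most $\lambda$. By Kolmogorov's maximal inequality, for some outcome all partial sums of $(\nu_j-\lambda)(\xi_j,1)$ are $O(K\sqrt{\lambda J})=O(\sqrt{Km})$. Fix that outcome. For large $m$,
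$$\frac1m\sum_{i<j}\nu_i\xi_i=y_j+O(\eta)\quad\text{for all }j,\qquad\sum_j\nu_j=O(m/K).\tag{5}$$

**Assembly.** For $j=1,\dots,J$, repeat the following $\nu_j$ times: *move to $p_j$, then follow $\beta_j'$*. Finally move to $p_{J+1}$.

A move to $p_j$ consists of a shortest path in $S$ to the control state that $\pi$ has at that point, followed by a steering cycle. We show by induction that each move can be chosen so that:

- its coordinates are $O(\Lambda)$;
- after it, the total normalized effect is $p_j+O(\eta)$;
- during it, the counters stay within $O(\eta)$ of the segment from their starting position to $p_j$.

Consider the moment just before the steering cycle. Let $\xi'$ and $p'$ be the coordinates and the normalized effect, at scale $m$, of the path built so far. Besides the error in (5), there are three contributions to $\xi'/m-y_j$.

- Rescaling the blocks contributes $O(\eta/K)$.
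- Earlier moves contribute $O(\Lambda/K)$.
- Earlier copies of block $j$ contribute $O(K/n+K/m)$.

Hence
$$\xi'/m=y_j+O(\eta).\tag{6}$$

By (3), (4) and (6), the vector $w=p_j-p'$ is within $O(\eta)$ of the range of $G_0$. Its state coordinates vanish exactly, since the two paths have the same endpoints. A vector in one fixed subspace and within $\sigma$ of another is within $O(\sigma)$ of their intersection. So there are coordinates $z=O(\|w\|+\eta)$ such that $G_0z=w+O(\eta)$ and $G_0z$ has zero state coordinates.

The flow with coordinates $z$ at scale $m$ is a circulation, because the state rows of $G$ are constant. By induction, the counter part of $p'$ is within $O(\eta)$ of that of some $p_{j'}$, so $w=O(1)$. The circulation therefore has inner profile bounded by a constant depending only on $S$ and $C$. This constant is our $R$.

Lemma 3 now supplies the required cycle. The error after the move does not involve the error of the preceding move, so these errors do not accumulate.

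**Conclusion.** At the end, the coordinates divided by $m$ are $y_{J+1}+O(\eta)$, and the normalized effect is $p_{J+1}+O(\eta)$. By (2), the profiles of $\pi$ and $\pi'$ agree up to $O(\eta)$.

Every $p_j$ is at least $\mathrm{low}_n(\pi)$ on the counters, and so is every segment between two of them. Also $p_j+\mathrm{low}_n(\beta_j)\ge\mathrm{low}_n(\pi)$. Thus moves and blocks both stay above $\mathrm{low}_n(\pi)-O(\eta)$. ∎

### A.4 Rescaling Runs

We compute the degree $k$ and show that, when it is finite, for each $\varepsilon>0$ and all large integers $n,m$,
$$F(n)/n^k\le F((1+\varepsilon)m)/m^k.\tag{$\star$}$$
Theorem 2 follows by monotonicity of $F$, after decreasing $\varepsilon$.

**Positive inputs.** Suppose all entries of $u$ are positive and $v=0$. A run follows one of finitely many *chains*: a sequence of strongly connected components and connecting transitions, ending in a given final state.

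Along a chain, give the first component the initial exponents $1$. Give each later component the exponents $k_x$ of its predecessor. By Lemmas 1 and 2, the usage along the chain is $\Theta(n^{k_r})$, where $k_r$ is the exponent of $r$ in the last component. If $k_r=\infty$, the usage exceeds every polynomial.

Let $k$ be the maximum of $k_r$ over all chains, and assume it is finite. For large $n$, an optimal run follows a chain with $k_r=k$. Fix such a run, and an integer $M$ larger than all finite exponents and all cutoffs $L$.

We construct a run from $\lfloor(1+\varepsilon)mu\rfloor$ along the same chain. Let $w$ and $w'$ denote the old and new valuations. After component $j$ and its outgoing transition, we maintain
$$\frac{w'_x}{m^{k_x}}\ge\frac{w_x}{n^{k_x}}+\kappa_j\quad(k_x<\infty),\qquad w'_x\ge\kappa_jm^M\quad(k_x=\infty).$$
Here $k_x$ refers to component $j$, and $0<\kappa_j\le1$ is independent of $n$ and $m$. The invariant holds initially with all exponents equal to $1$.

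On entering component $j$, apply Lemma 2 at scale $\lfloor\kappa_{j-1}m\rfloor$, using only the surplus given by the invariant. This produces a surplus $3\kappa_jm^{\min(k_x,M)}$ for a suitable $\kappa_j$. If the exponent of $x$ increases to a finite value, then $w_x/n^{k_x}=O(1/n)$. So the invariant holds for the new exponents with margin $2\kappa_j$.

Restrict the old path in this component to the counters with finite exponent, and cut out repeated configurations. This preserves its initial and final values on those counters. The result is regular in the root node, by Lemma 1 and §3.3. Rescale it by Lemma 4 with accuracy $\kappa_j/2$.

The bound on $\mathrm{low}$ shows that the new path keeps these counters non-negative. The bound on the profile shows that it leaves a margin $3\kappa_j/2$. It also shows that the path has length $O(m^L)=o(m^M)$, so the remaining counters suffice as well. The connecting transition costs $O(1)$, and the invariant is restored.

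At the end, the invariant for $r$ gives $(\star)$.

**General inputs.** Build the Karp–Miller tree [15] from $v$, with $\omega$ in the coordinates where $u$ is positive. Identify each leaf that repeats an ancestor's label with that ancestor. Regard the resulting finite graph as a VASS $\mathcal K$ with the original effects. We use three standard properties.

1. Every run from $\lfloor nu\rfloor+v$ lifts to a path of $\mathcal K$.
2. Along a path of $\mathcal K$, the set of $\omega$-coordinates only grows, and the labels give the exact values of the other coordinates.
3. A node introducing new $\omega$'s has a cycle of the original VASS that increases the new $\omega$-coordinates and preserves those that remain finite. This cycle can be repeated on arrival as long as the old $\omega$-coordinates suffice.

Fix $\varepsilon$, and choose rationals $\varepsilon\gg\gamma_1\gg\dots\gg\gamma_d\gg\gamma>0$ with sufficiently large constant ratios. For large $n$, any run of $\mathcal K$ from $\lfloor n(u+\gamma\mathbf 1)\rfloor$ can be simulated by the original VASS from $\lfloor(1+\varepsilon)nu\rfloor+v$, as follows.

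Follow the same path. At the $i$-th introduction of $\omega$'s, insert $\lceil\gamma_in\rceil$ copies of the cycle from property 3. The new $\omega$-coordinates then exceed their simulated values by at least $\gamma_in/2$. The cost $O(\gamma_in)$ is covered by the surplus of the older $\omega$-coordinates. Thus every $\omega$-coordinate stays at least as large as in the simulated run, and the other coordinates equal their labels.

If $r$ is finite in all final nodes, properties 1 and 2 and this simulation show that $F(n)$ equals the largest such label for large $n$. (If there are no final nodes, $F=0$.) Then $k=0$ and $(\star)$ is immediate.

Otherwise, keep as final only the nodes where $r=\omega$. Let $F_\gamma$ be the usage of $\mathcal K$ on the positive input $u+\gamma\mathbf 1$. Its degree is at least $1$ and does not depend on $\gamma$. Property 1 and the simulation give, for large $n$,
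$$F(n)\le F_\gamma(n)\le F((1+\varepsilon)n).$$
So $F$ and $F_\gamma$ have the same degree, finite or infinite. In the finite case, $(\star)$ for $F_\gamma$ gives $(\star)$ for $F$ with $(1+\varepsilon)^2$ in place of $1+\varepsilon$. ∎

### A.5 Undecidability

Hooper [16] proved that it is undecidable whether a Turing machine has an *immortal* configuration, that is, a state and an infinite tape from which it never halts.

Following [17, 18], encode a half-tape $a_1a_2\cdots$ over $\{0,\dots,g-1\}$ by $\sum_j2a_j(2g)^{-j}$, and encode the state by a third number in $[0,1]$. Each instruction becomes a rational affine map on a closed box in $[0,1]^3$. An immortal configuration gives an infinite orbit. Conversely, an infinite orbit reads only well-formed digits, and so describes an immortal configuration.

Embed the cube in the standard simplex $\Sigma\subseteq\mathbb R^6$ by $s\mapsto(s,\mathbf 1-s)/3$. It is therefore undecidable, given rational polytopes $R_1,\dots,R_p\subseteq\Sigma\times\Sigma$, whether some infinite sequence has all its consecutive pairs in $\mathcal R=\bigcup_iR_i$.

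Let $D$ be a common denominator of all vertices. The program has counter vectors $x,y\in\mathbb N^6$, initially zero, and two counters *pool* and *fuel*, initially $n$. It first moves tokens from the pool to arbitrary coordinates of $x$. It then performs rounds of the following form.

1. Decrement the fuel and choose a polytope $R_i$.
2. Any number of times, choose a vertex $(\alpha,\beta)$ of $R_i$, subtract $D\alpha$ from $x$, add $D\beta$ to $y$, and tick $D$.
3. Move any number of tokens from each $y_j$ to $x_j$.

The total number of tokens in $x$ and $y$ is at most $n$ and is unchanged by a round. So each round costs at most $n$, and $F(n)\le n^2$.

*Suppose an infinite sequence $s_1,s_2,\dots$ exists.* Write $(s_j,s_{j+1})=\sum_\zeta\lambda_{j,\zeta}\,\zeta$ as a convex combination of the vertices $\zeta$ of one polytope. Take $n'=n-O(1)$, and load $x$ with $n's_1$, rounded up, plus a constant reserve in each coordinate.

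In round $j$, use each vertex $\zeta$ until its total number of uses reaches $\lfloor\sum_{i\le j}n'\lambda_{i,\zeta}/D\rfloor$. Then move all of $y$ to $x$. The accumulated rounding error is always $O(1)$, so the reserve covers it. Hence $F(n)\ge n^2-O(n)$.

*Suppose no infinite sequence exists.* By compactness there are $K$ and $0<\eta<1$ such that no pairs $(s_1,s_1'),\dots,(s_K,s_K')\in\mathcal R$ satisfy $\|s_j'-s_{j+1}\|_1\le4\eta$ for all $j<K$.

A round of cost $c_j>0$ removes $c_js_j$ from $x$ and adds $c_js'_j$ to $y$, for some $(s_j,s_j')\in\mathcal R$. Suppose two consecutive rounds both cost at least $(1-\eta)n$. Between them, $x+y$ dominates both $c_js'_j$ and $c_{j+1}s_{j+1}$, and exceeds each by at most $\eta n$ in total. It follows that $\|s'_j-s_{j+1}\|_1\le4\eta$.

Among any $K$ consecutive rounds, one therefore costs less than $(1-\eta)n$. Thus $F(n)\le(1-\eta/K)n^2+O(n)$.

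So $F(n)/n^2\to1$ exactly when the machine has an immortal configuration, which proves undecidability. By Theorem 1, the instances with limit less than $1$ are recursively enumerable. Those with limit $1$ therefore are not, which proves the second claim of Theorem 3. ∎
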